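\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-2}

\begin{document}

\title{Optimal nonlinear optomechanical transduction in passive coupled-mode devices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair of coupled optical modes can enhance the nonlinear optomechanical measurement of motion by a factor quadratic in the sideband resolution. Here we determine theoretically the best that any passive linear optical network can do, and give devices that do it. A chain of three cavities with a dark intermediate mode makes the enhancement per input photon quartic, which no pair of equally lossy cavities can achieve. For published photonic crystal parameters it yields 370 times the signal of the existing two-cavity design at its optimum. Per cavity photon, that design can be improved by a factor $64/27$ and no further at the same coupling and loss. Beyond weak coupling, we obtain in closed form the largest efficiency of scattering into a sideband of any order, and the largest probability that one photon heralds a phonon pair.
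\end{abstract}
\maketitle

\section*{Introduction}
Light in an optomechanical cavity can scatter from a vibration more than once. The resulting second-order sideband measures the square of the displacement, and a photon detected in it signals that two phonons were exchanged. Such signals are sought for the preparation of nonclassical mechanical states \cite{Brawley,Burgwal2020}. They are faint, because the vacuum coupling rate $g$ of solid-state devices is far below the optical linewidth $\kappa$.

The established remedy is to couple two optical modes \cite{Thompson} and match their splitting to the mechanical frequency $\Omega$ \cite{Ludwig,Stannigel}. Burgwal, del Pino and Verhagen showed that this raises the second-order sideband power per cavity photon by at most $(2\Omega/\kappa)^2$ \cite{Burgwal2020}. Burgwal and Verhagen then measured an eightfold enhancement in a photonic crystal nanobeam \cite{Burgwal2023}. They derived an ideal value of $2(\Omega/\kappa)^2$ for their device, and a ceiling of $(2\Omega/\kappa)^2\approx225$ after redesign. Other work has reduced the accompanying linear backaction \cite{Yanay,Dumont}, or proposed a two-phonon resonance in a multimode cavity as a source of cat states \cite{Wang2026}. Each of these studies treats a chosen geometry. To our knowledge, the optimum over all geometries has not been determined.

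Several ingredients of that optimum are known from other problems. Three optical modes have been proposed for linear displacement readout \cite{Dobrindt}, and a three-cavity nanobeam for coupling phonons to an emitter \cite{Cotrufo}. Resonant cascades that are loaded only at their ends appear in varactor multipliers \cite{Penfield} and in the electro-optic frequency shifter of Hu \textit{et al.} \cite{Hu}. Impedance matching of a given resonator chain has been studied for wireless power transfer \cite{Monti} and quantum transduction \cite{WangJiang}.

Here, we prove limits on nonlinear transduction that hold for any number of modes, any couplings between them and any arrangement of ports, and we show that they are reached. At weak coupling, explicit two- and three-cavity devices outperform the ideal form of the device of Ref.~\cite{Burgwal2023} in both of its normalisations. The gain is a constant factor per cavity photon, and two powers of the sideband resolution per input photon. We then treat arbitrary coupling strength. All results are analytical.

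\section*{Results}

\subsection*{Model}
Collect any finite number of optical modes in a vector $\hat a$. With $\hbar=1$,
\begin{equation}
\hat H=\hat a^\dagger H\hat a+\Omega\,\hat b^\dagger\hat b+(\hat b+\hat b^\dagger)\,\hat a^\dagger G\hat a ,
\end{equation}
where $H$ and $G$ are Hermitian matrices. The optical decay matrix is $K=K_0+WW^\dagger$, with $K_0$ the intrinsic loss and $W$ the coupling to the ports. Let $\Pi$ project onto the cavities that couple to the motion. We assume only
\begin{equation}\label{eq:class}
G=\Pi G\Pi,\qquad \|G\|\le g,\qquad K_0\ge\kappa_0\Pi .
\end{equation}
Thus each optomechanical cavity has coupling at most $g$ and intrinsic loss at least $\kappa_0>0$. Auxiliary resonators may be lossless, and $H$ and $W$ are arbitrary.

A pump of frequency $\omega$ and photon flux $n_{\rm in}=\|a_{\rm in}\|^2$ generates fields $a_m$ at $\omega_m=\omega-m\Omega$. They obey
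\begin{multline}\label{eq:eom}
\left[K/2+i(H-\omega_m)\right]a_m\\
+iG\left(c_ma_{m-1}+c_{m+1}a_{m+1}\right)=\delta_{m0}Wa_{\rm in},
\end{multline}
with $\sum_m\|a_m\|^2<\infty$. The flux leaving the ports in sideband $m$ is
\begin{equation}
\Phi_m=\|\delta_{m0}a_{\rm in}-W^\dagger a_m\|^2 .
\end{equation}
We write $n_{\rm cav}=\|\Pi a_0\|^2$ for the number of pump photons in the optomechanical cavities.

Equation~\eqref{eq:eom} covers two situations without expansion in $g$. For \textit{classical motion} $x=2\beta\cos\Omega t$, the index $m$ runs over all integers and $c_m=\beta$. For a \textit{single photon} scattering from an undamped oscillator in its ground state \cite{Liao}, $m\ge0$ is the phonon number and $c_m=\sqrt m$. In that case $\Phi_m/n_{\rm in}$ is the probability that the photon exits and leaves $m$ phonons behind. The dimensionless couplings are
\begin{equation}
u_m=2gc_m/\kappa_0 .
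\end{equation}

To lowest order in $g$, which we call weak coupling,
\begin{equation}\label{eq:weak}
\Phi_2=c_1^2c_2^2\,\|W^\dagger\chi_2G\chi_1G\chi_0Wa_{\rm in}\|^2 ,
\end{equation}
where $\chi_m=[K/2+i(H-\omega_m)]^{-1}$. We abbreviate $\Lambda=g^4c_1^2c_2^2$. Thermal motion with a linewidth much smaller than the optical ones is treated by averaging over $\beta$, which gives $\Lambda=2g^4n_{\rm th}^2$ for $n_{\rm th}\gg1$ phonons. The area of the heterodyne peak at $2\Omega$ is proportional to $\Phi_2$.

The existing design serves as our benchmark. Its two supermodes both have linewidth $\kappa=\kappa_0+\kappa_{\rm ex}$. We grant it perfect tuning, and pumping and collection of the desired supermode at the full rate $\kappa_{\rm ex}$. This reproduces the enhancement $(2\Omega/\kappa)^2$ (see Supplementary information). Optimising $\kappa_{\rm ex}$ as well gives
\begin{equation}\label{eq:bench}
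\frac{\Phi_2}{n_{\rm cav}}\le\frac{27\Lambda}{16\kappa_0^3},\qquad
\frac{\Phi_2}{n_{\rm in}}\le\frac{\Lambda}{4\kappa_0^2\Omega^2}.
\end{equation}

\subsection*{Limits for any passive network}
Fix a sideband order $n\ge1$ and let $U=u_1\cdots u_n$. Every network that satisfies Eq.~\eqref{eq:class} obeys, at any coupling strength,
\begin{equation}\label{eq:simple}
\Phi_n\le\tfrac14U^2\kappa_0n_{\rm cav}\le\tfrac14U^2n_{\rm in}
\end{equation}
(see Methods for all proofs not given here). For the second-order sideband this reads
\begin{equation}\label{eq:limit2}
\frac{\Phi_2}{n_{\rm cav}}\le\frac{4\Lambda}{\kappa_0^3},\qquad
\frac{\Phi_2}{n_{\rm in}}\le\frac{4\Lambda}{\kappa_0^4}.
\end{equation}

The limit per input photon has a sharp form beyond weak coupling. Define
\begin{equation}\label{eq:cont}
D_{k,k-1}=D_{k,k}=1,\quad D_{k,l}=D_{k,l-1}+u_l^2D_{k,l-2},
\end{equation}
and put $A=D_{0,n}$, $B=D_{1,n}$, $C=D_{0,n-1}$ and $E=D_{1,n-1}$. Then
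\begin{equation}\label{eq:main}
\frac{\Phi_n}{n_{\rm in}}\le\eta_n=\frac{U^2}{\big(\sqrt{AE}+\sqrt{BC}\big)^2}.
\end{equation}
For classical motion this holds at every order and amplitude. For a single photon it holds at every $g$ if $n\le2$, and for $2g\sqrt{n-1}\le\kappa_0$ if $n\ge3$. It is valid at every $\Omega$. One optomechanical cavity with $n$ lossless auxiliary resonators attains it as $\Omega/\kappa_0\to\infty$ at fixed $u_m$.

For $n=1$, $\eta_n$ is the familiar efficiency of a matched two-mode converter (see, e.g., Ref.~\cite{Taneja}). In general it is the efficiency of a matched resonant chain. The new content of Eq.~\eqref{eq:main} is that no further modes, detunings or interfering paths can exceed this value.

\subsection*{Optimal enhancement per cavity photon}
The benchmark falls short of Eq.~\eqref{eq:limit2} for two reasons. The first is that its waveguides broaden the mode holding the first-order sideband, although that light is needed only inside the device.

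To remove this loss, keep the same two cavities L and R, with $G=\mathrm{diag}(g,-g)$ and splitting $\Omega$, and couple both equally to a single port. The odd supermode is then dark and has linewidth $\kappa_0$. Place the first sideband on it, and the second on the even supermode, which has port coupling $\kappa_{\rm ex}$. Since $G$ exchanges the two supermodes, Eq.~\eqref{eq:weak} gives
\begin{equation}\label{eq:dark}
\frac{\Phi_2}{n_{\rm cav}}=\Lambda\,\frac{4}{\kappa_0^2}\,\frac{4\kappa_{\rm ex}}{(\kappa_0+\kappa_{\rm ex})^2}.
\end{equation}
At $\kappa_{\rm ex}=\kappa_0$ this equals the limit $4\Lambda/\kappa_0^3$. The best sideband-resolved single cavity gives $\Lambda/(\kappa_0\Omega^2)$, so the largest enhancement over it is
\begin{equation}\label{eq:Ecav}
\mathcal E^{\rm cav}=\left(2\Omega/\kappa_0\right)^2 ,
\end{equation}
which is $64/27$ times that of the optimised benchmark.

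Reference~\cite{Burgwal2023} reports $\kappa/2\pi=632$~MHz, $\kappa_{\rm ex}/2\pi=120$~MHz and $\Omega/2\pi\approx4.9$~GHz, so $\kappa_0/2\pi=512$~MHz. These values give $(2\Omega/\kappa)^2\approx240$; the quoted 225 uses $\Omega/\kappa\approx7.5$. Against the same single-mode reference, Eq.~\eqref{eq:dark} at critical coupling gives an enhancement of about 600.

\subsection*{Quartic enhancement per input photon}
The second shortcoming is larger. In the benchmark, the pump and the second sideband occupy the same supermode at frequencies $2\Omega$ apart, so nearly all of the pump is reflected.

We therefore insert an auxiliary cavity M between L and R, as in the geometry of Ref.~\cite{Cotrufo}. All three cavities have frequency $\omega_{\rm c}$. Cavity M couples to each neighbour at rate $J$, has intrinsic loss $\kappa_{\rm a}$, and carries the only port. The optomechanical coupling is $G=\mathrm{diag}(g,0,-g)$. We choose
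\begin{equation}\label{eq:design}
\omega=\omega_{\rm c}+\Omega,\quad 2J^2=\Omega^2+\frac{\kappa_0^2}{4},\quad \kappa_{\rm ex}=\kappa_0+\kappa_{\rm a}.
\end{equation}

The odd combination of L and R decouples from M. It is resonant with the first sideband and has susceptibility $2/\kappa_0$. The even combination e couples to M at rate $\sqrt2J$. At detuning $\delta=\pm\Omega$ from $\omega_{\rm c}$ we have $2J^2=|\kappa_0/2-i\delta|^2$, so the determinant of the (e, M) block of $\chi^{-1}$ factorises:
\begin{multline}
\Big(\frac{\kappa_0}{2}-i\delta\Big)\Big(\frac{\kappa_{\rm a}+\kappa_{\rm ex}}{2}-i\delta\Big)+2J^2\\
=\Big(\frac{\kappa_0}{2}-i\delta\Big)(\kappa_0+\kappa_{\rm a}).
\end{multline}
Hence $\kappa_{\rm ex}|\chi_{\rm eM}|^2=1/(\kappa_0+\kappa_{\rm a})$ at both the pump and the second sideband. Equation~\eqref{eq:weak} yields
\begin{equation}\label{eq:three}
\frac{\Phi_2}{n_{\rm in}}=\frac{4\Lambda}{\kappa_0^2(\kappa_0+\kappa_{\rm a})^2},\qquad
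n_{\rm cav}=\frac{n_{\rm in}}{\kappa_0+\kappa_{\rm a}} ,
\end{equation}
with no expansion in $\kappa_0/\Omega$. For $\kappa_{\rm a}=0$, both limits in Eq.~\eqref{eq:limit2} are reached at once. By mirror symmetry, all odd-order sidebands lie in the dark mode, so the output carries no linear signal from this mechanical mode at any amplitude.

A single cavity has $\Phi_2/n_{\rm in}\le4\Lambda/\Omega^4$. The enhancement per input photon over any single cavity is therefore at least
\begin{equation}\label{eq:Ein}
\mathcal E^{\rm in}=\frac{\Omega^4}{\kappa_0^2(\kappa_0+\kappa_{\rm a})^2}.
\end{equation}
The corresponding figure for the benchmark is $(\Omega/4\kappa_0)^2$. With three equally lossy cavities, the signal exceeds that of the optimised benchmark by $4(\Omega/\kappa_0)^2\approx370$ for the parameters above. With a lossless middle cavity the factor is about 1500. Table~\ref{tab} collects the results.

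\begin{table}
\caption{\textbf{Second-order sideband flux at weak coupling.} The units are $\Lambda/\kappa_0^3$ and $\Lambda/\kappa_0^4$, and $\sigma=\kappa_0/\Omega\ll1$. In the first three rows each entry is optimised separately. Counting also the photons in cavity M halves the first entry of the three-cavity rows.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Device & $\Phi_2/n_{\rm cav}$ & $\Phi_2/n_{\rm in}$\\ \hline
Single cavity & $\sigma^2$ & $4\sigma^4$\\
Benchmark \cite{Burgwal2020,Burgwal2023} & $27/16$ & $\sigma^2/4$\\
Two cavities, dark odd mode & $4$ & $4\sigma^2$\\
Three cavities, $\kappa_{\rm a}=\kappa_0$ & $2$ & $1$\\
Three cavities, $\kappa_{\rm a}=0$ & $4$ & $4$\\
Limit for any passive network & $4$ & $4$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The chain is also asymptotically optimal when no low-loss resonator is available. Suppose that all modes are lossy, $K_0\ge\kappa_0$, and let $n_{\rm tot}=\|a_0\|^2$. At weak coupling, any number of modes then gives
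\begin{equation}\label{eq:lossy}
\Phi_2\le\frac{\Lambda}{\kappa_0^2}\left(\sqrt{\frac{n_{\rm tot}}{\kappa_0}}+\frac{\sqrt{n_{\rm in}}}{\Omega}\right)^2
\le\frac{\Lambda n_{\rm in}}{\kappa_0^4}\Big(1+\frac{\kappa_0}{\Omega}\Big)^2 .
\end{equation}
Equation~\eqref{eq:three} with $\kappa_{\rm a}=\kappa_0$ meets this limit up to the factor $(1+\kappa_0/\Omega)^2$. The first inequality also shows that such a network can reach $\Phi_2/n_{\rm tot}=4\Lambda/\kappa_0^3$ only by giving up the quartic scaling. Finally, the third mode is necessary, since every two-mode device with $K_0\ge\kappa_0$ obeys
\begin{equation}\label{eq:twomode}
\Phi_2/n_{\rm in}\le32\Lambda/(\kappa_0^2\Omega^2).
\end{equation}
The constant 32 is not optimised, but it already places all such devices below the chain once $\Omega/\kappa_0>\sqrt{32}$. The measured ratio is 9.6.

\subsection*{Retaining the full optomechanical coupling}
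A mechanical supermode shared by two cavities has $g=g_0/\sqrt2$, where $g_0$ is the coupling of an isolated cavity \cite{Burgwal2023}. This costs a factor 4 in $\Lambda$, which low-loss resonators can recover.

Let only L be optomechanical, and let M and R be lossless. Keep the frequencies and the port as before, and set $2J_{\rm LM}^2=\Omega^2+\kappa_0^2/4$, $2J_{\rm MR}^2=\Omega^2$ and $\kappa_{\rm ex}=\kappa_0/2$. At $\delta=0$, the equation for R forces the field in M to vanish, so $\chi_{\rm LL}=2/\kappa_0$. At $\delta=\pm\Omega$, eliminating R turns the diagonal entry of M into
\begin{equation}
\kappa_{\rm ex}/2-i\delta+iJ_{\rm MR}^2/\delta=(\kappa_0/2-i\delta)/2 .
\end{equation}
The remaining determinant is $(\kappa_0/2-i\delta)\kappa_0/2$, so $\kappa_{\rm ex}|\chi_{\rm LM}|^2=1/\kappa_0$. Both limits in Eq.~\eqref{eq:limit2} are again reached, now with $g=g_0$. For the same building block, the signal per cavity photon is $256/27\approx9.5$ times the optimised benchmark, and no mechanical hybridisation is needed.

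\subsection*{Heralding phonon pairs with one photon}
For a single photon and $\epsilon=g/\kappa_0$, Eq.~\eqref{eq:main} becomes
\begin{equation}\label{eq:quantum}
\eta_2=\frac{32\epsilon^4}{\left[\sqrt{1+12\epsilon^2}+\sqrt{(1+4\epsilon^2)(1+8\epsilon^2)}\right]^2}.
\end{equation}
This is the largest probability with which a passive device can convert one photon into a two-phonon Fock state and an outgoing herald. It equals $8\epsilon^4$ at weak coupling, is 0.30 at $\epsilon=1$, and tends to one at large $\epsilon$. For $\Omega/\kappa_0\to\infty$, the symmetric chain with $\kappa_{\rm a}=0$ and a readjusted $\kappa_{\rm ex}$ achieves at least $8\eta_2/9$ at every $\epsilon$.

The rate can be enhanced, but the selectivity cannot. If $\Phi_1^{\rm lost}=a_1^\dagger K_0a_1$ is the flux of first-sideband photons lost inside the device, then
\begin{equation}\label{eq:select}
\Phi_2\le\tfrac14u_2^2\,\Phi_1^{\rm lost}.
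\end{equation}
For a single photon the prefactor is $2\epsilon^2$. Heralded pairs can thus outnumber unheralded single phonons only if $g>\kappa_0/\sqrt2$. This extends the selectivity limit for one and two cavities \cite{Burgwal2020} to all passive networks and coupling strengths. It parallels the condition of Miao \textit{et al.} for phonon-number measurement \cite{Miao}.

\section*{Discussion}
We have found the optimum of second-order transduction in both normalisations in common use. Per input photon, the enhancement rises from quadratic to quartic in the sideband resolution. This matters where incident light is the constraint, for example next to superconducting circuits. Per cavity photon, which governs absorption heating, Eq.~\eqref{eq:limit2} shows that the quadratic scaling cannot be improved. What is available there is the factor $64/27$, and a further factor 4 from localising the mechanical mode.

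These numbers are predictions of the coupled-mode model, evaluated at a given mechanical amplitude. The factors $64/27$ and 370 use only the optical loss already measured. The factors 9.5 and 1500 are limits for auxiliary loss much below $\kappa_0$. Silicon photonic crystal cavities with linewidths below 20~MHz exist \cite{Asano}, but would have to be integrated with an optomechanical crystal.

The chain needs one more frequency to be tuned than the two-cavity device. Its tolerance to an error in $J$ follows from the Lorentzian response of the two bright supermodes, each of linewidth $\kappa_0+\kappa_{\rm a}$. For $\Omega\gg\kappa_0$, a mismatch $\Delta=\sqrt2J-\Omega$ multiplies $\Phi_2/n_{\rm in}$ by $[1+4\Delta^2/(\kappa_0+\kappa_{\rm a})^2]^{-2}$. The mismatch in Ref.~\cite{Burgwal2023} was about $\kappa_0$, which would cost a factor 4 for equally lossy cavities.

The limits assume a passive, time-independent linear optical network and an interaction linear in displacement. Exceeding them at fixed $g/\kappa_0$ requires giving up one of these assumptions, for instance through gain or parametric driving. Within them, we have not obtained the sharp single-photon limit for $n\ge3$ when $2g\sqrt{n-1}>\kappa_0$.

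\section*{Methods}

\subsection*{Photon balance between sidebands}
Let $F_m=2c_m\,\mathrm{Im}(a_m^\dagger Ga_{m-1})$, the flux from sideband $m-1$ to sideband $m$. Multiplying Eq.~\eqref{eq:eom} by $a_m^\dagger$ and taking twice the real part gives
\begin{equation}\label{eq:balance}
a_m^\dagger K_0a_m+\Phi_m-\delta_{m0}n_{\rm in}=F_m-F_{m+1}.
\end{equation}
With $r_m=\sqrt{\kappa_0}\,\|\Pi a_m\|$, Eq.~\eqref{eq:class} implies
\begin{equation}\label{eq:cs}
a_m^\dagger K_0a_m\ge r_m^2,\qquad |F_m|\le u_mr_{m-1}r_m .
\end{equation}
Because $\sum r_m^2<\infty$ and $u_m=O(\sqrt m)$, $F_m$ tends to zero along a subsequence as $m\to\infty$. At the lower end, $F_0=0$ for a single photon, and $F_m\to0$ as $m\to-\infty$ for classical motion. Summing Eq.~\eqref{eq:balance} over either tail then shows that $F_m\ge0$ for $m\ge1$, and that
\begin{equation}\label{eq:flow}
\begin{aligned}
n_{\rm in}&\ge r_0^2+F_1,\\
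F_m&\ge r_m^2+F_{m+1}\quad(1\le m<n),\\
F_n&\ge r_n^2+\Phi_n .
\end{aligned}
\end{equation}
Equations~\eqref{eq:cs} and \eqref{eq:flow} give $r_m\le u_mr_{m-1}$ for $1\le m\le n$, and
\begin{equation}
\Phi_n\le u_nr_{n-1}r_n-r_n^2\le\tfrac14u_n^2r_{n-1}^2 .
\end{equation}
For $n=2$ this implies Eq.~\eqref{eq:select}. Iterating down to $r_0^2=\kappa_0n_{\rm cav}\le n_{\rm in}$ proves Eq.~\eqref{eq:simple}.

\subsection*{Proof of the efficiency limit}
We add the inequalities \eqref{eq:flow} with increasing weights, in the spirit of Combes--Thomas estimates \cite{Combes}. The weights are built from the fields of a matched chain driven from either end. Define
\begin{equation}\label{eq:st}
s=\sqrt{AC/(BE)},\qquad t=\sqrt{AB/(CE)},
\end{equation}
so that $sB=tC$ and $stE=A$. Define positive sequences $p_m$ and $q_m$ by $p_n=q_0=1$, $u_np_{n-1}=1+t$, $u_1q_1=1+s$ and, for $1\le m<n$,
\begin{equation}\label{eq:rec}
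\begin{aligned}
u_mp_{m-1}&=p_m+u_{m+1}p_{m+1},\\
u_{m+1}q_{m+1}&=q_m+u_mq_{m-1}.
\end{aligned}
\end{equation}
The number $D_{k,l}$ is the determinant of the symmetric tridiagonal matrix on sites $k,\dots,l$ with unit diagonal and entries $iu_m$ between sites $m-1$ and $m$. It therefore also obeys $D_{k,l}=D_{k+1,l}+u_{k+1}^2D_{k+2,l}$. Induction gives
\begin{equation}
\begin{aligned}
u_m\cdots u_n\,p_{m-1}&=D_{m,n}+tD_{m,n-1},\\
u_1\cdots u_m\,q_m&=D_{0,m-1}+sD_{1,m-1},
\end{aligned}
\end{equation}
and one further step of each recursion gives the second column of
\begin{equation}\label{eq:ends}
\begin{aligned}
Up_0&=B+tE, & U(p_0+u_1p_1)&=A+tC,\\
Uq_n&=C+sE, & U(q_n+u_nq_{n-1})&=A+sB .
\end{aligned}
\end{equation}
By Eq.~\eqref{eq:st}, it follows that $u_1p_1=(s-1)p_0$ and $u_nq_{n-1}=(t-1)q_n$.

Now let $Z_m=u_m(q_mp_{m-1}-q_{m-1}p_m)$. These end relations and Eq.~\eqref{eq:rec} give
\begin{equation}\label{eq:Z}
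\begin{gathered}
Z_1=2p_0q_0,\qquad Z_n=2p_nq_n,\\
Z_m+Z_{m+1}=2p_mq_m\quad(1\le m<n).
\end{gathered}
\end{equation}
We show below that all $Z_m\ge0$. The weights $w_m=q_m/p_m$ are then nondecreasing, because $u_m(w_m-w_{m-1})=Z_m/(p_{m-1}p_m)$. Adding the inequalities \eqref{eq:flow} with weights $w_0,\dots,w_n$ yields
\begin{equation}
w_n\Phi_n+\sum_{m=0}^nw_mr_m^2\le w_0n_{\rm in}+\sum_{m=1}^n(w_m-w_{m-1})F_m .
\end{equation}
Put $y_m=r_m/p_m$. By Eqs.~\eqref{eq:cs} and \eqref{eq:Z}, the last sum is at most
\begin{multline}
\sum_{m=1}^nZ_my_{m-1}y_m\le\frac12\sum_{m=1}^nZ_m(y_{m-1}^2+y_m^2)\\
=\sum_{m=0}^np_mq_my_m^2=\sum_{m=0}^nw_mr_m^2 .
\end{multline}
Therefore
\begin{equation}
\frac{\Phi_n}{n_{\rm in}}\le\frac{w_0}{w_n}=\frac{1}{p_0q_n}=\frac{U^2}{(B+tE)(C+sE)} .
\end{equation}
The denominator equals $BC+AE+2\sqrt{ABCE}$, which proves Eq.~\eqref{eq:main}.

It remains to check the sign of $Z_m$. Both $Z_1$ and $Z_n$ are positive, which settles $n\le2$. For $1<m<n$, Eq.~\eqref{eq:rec} gives $u_mp_{m-1}\ge p_m$ and $u_mq_m\ge q_{m-1}$, so $Z_m\ge0$ whenever $u_m\le1$. This settles the single-photon case under the stated condition.

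For classical motion, $u_m=u$ is constant but may be large. Extend $p_m$ and $q_m$ to all integers by Eq.~\eqref{eq:rec}. The last line of Eq.~\eqref{eq:Z} then holds for all $m$, so $Z_0=Z_{n+1}=0$. Let $\lambda>1$ solve $\lambda-\lambda^{-1}=1/u$. The sequence $p_m$ is a combination of $\lambda^{-m}$ and $(-\lambda)^m$, and $q_m$ is a combination of $\lambda^m$ and $(-\lambda)^{-m}$. Hence $Z_m=Z_*-h_m$, where $Z_*$ is constant and $h_m$ is a combination of $(-\lambda^2)^{\pm m}$. Thus
\begin{equation}
h_{m-1}+h_{m+1}=-(\lambda^2+\lambda^{-2})h_m ,
\end{equation}
so $|h_m|$ is convex in $m$. Since $h_0=h_{n+1}=Z_*$, we have $|h_m|\le|Z_*|$ in between. Every $Z_m$ therefore lies between $0$ and $2Z_*$, and $Z_1>0$ fixes the sign.

\subsection*{Networks that attain the limit}
Take orthonormal modes $e_0,\dots,e_n$ with $H=\sum_j\omega_je_je_j^\dagger$, and one port that couples only to $e_0$ and $e_n$. Let $\Omega\to\infty$ with $K_0$, $G$, $W$ and $c_m$ fixed.

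The operator in Eq.~\eqref{eq:eom} has the form $i\Omega\mathcal N+\mathcal V$. Here $\mathcal V$ is independent of $\Omega$, and $\mathcal N$ equals $m-j$ on mode $e_j$ in sideband $m$. Let $Q$ project onto the components with $m\ne j$. On its range, both $\mathcal N^{-1}$ and $\mathcal V\mathcal N^{-1}$ are bounded, since $c_m$ grows at most as $\sqrt m$. The block $(i\Omega+Q\mathcal V\mathcal N^{-1})\mathcal N$ thus has an inverse of norm $O(1/\Omega)$. Its couplings to the $n+1$ resonant components are bounded, so eliminating it changes their equations and the output by $O(1/\Omega)$.

Write $k_m=e_m^\dagger K_0e_m>0$ and $\xi_m=\sqrt{k_m}\,e_m^\dagger a_m$. After a choice of phases, the limiting equations for $0\le m\le n$ are
\begin{multline}
(1+s\delta_{m0}+t\delta_{mn})\xi_m+i\tilde u_m\xi_{m-1}+i\tilde u_{m+1}\xi_{m+1}\\
=2\sqrt{sn_{\rm in}}\,\delta_{m0},
\end{multline}
with $\xi_{-1}=\xi_{n+1}=0$. Here $s=|W^\dagger e_0|^2/k_0$ and $t=|W^\dagger e_n|^2/k_n$ are adjustable, and
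\begin{equation}
\tilde u_m=2c_m|e_m^\dagger Ge_{m-1}|/\sqrt{k_{m-1}k_m}.
\end{equation}
The output is $\Phi_n=t|\xi_n|^2$. If $\tilde u_m=u_m$, Cramer's rule gives
\begin{equation}\label{eq:chain}
\frac{\Phi_n}{n_{\rm in}}=\frac{4stU^2}{(A+sB+tC+stE)^2},
\end{equation}
which equals $\eta_n$ at the values in Eq.~\eqref{eq:st}. To obtain $\tilde u_m=u_m$, take one optomechanical cavity $f=\sum_je_j/\sqrt{n+1}$, with $G=gff^\dagger$ and $K_0=\kappa_0ff^\dagger$. The $n$ modes orthogonal to $f$ are the lossless resonators.

The symmetric three-cavity chain with $\sqrt2J=\Omega$ and $\kappa_{\rm a}=0$ also has $\tilde u_m=u_m$, because $k_0=k_2=\kappa_0/2$, $k_1=\kappa_0$ and $|e_m^\dagger Ge_{m-1}|=g/\sqrt2$. Its port imposes $s=t=\kappa_{\rm ex}/\kappa_0$. Choosing $s=\sqrt A$ in Eq.~\eqref{eq:chain} gives $U^2/[\sqrt A+(B+C)/2]^2$. For classical motion $B=C$, and this is $\eta_2$. For a single photon $1\le B/C\le2$, so $(B+C)^2/4\le9BC/8$, and it is at least $8\eta_2/9$.

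\subsection*{Networks in which all modes are lossy}
Assume $K_0\ge\kappa_0$. For a unit port vector $v$, put $\psi=\chi_0Wa_{\rm in}$ and $\phi=\chi_2^\dagger Wv$. By Eq.~\eqref{eq:weak}, we must bound $|\phi^\dagger G\chi_1G\psi|$.

Photon balance at $G=0$, for the network and its adjoint, gives $\|\psi\|^2=n_{\rm tot}\le n_{\rm in}/\kappa_0$ and $\|\phi\|^2\le1/\kappa_0$. It also shows that $S_m=1-W^\dagger\chi_mW$ has norm at most one. From $\chi_0-\chi_2=2i\Omega\chi_2\chi_0$ we obtain
\begin{equation}\label{eq:overlap}
|\phi^\dagger\psi|=\frac{|v^\dagger(S_2-S_0)a_{\rm in}|}{2\Omega}\le\frac{\sqrt{n_{\rm in}}}{\Omega}.
\end{equation}
Next, $\chi_1+\chi_1^\dagger=\chi_1^\dagger K\chi_1\ge\kappa_0\chi_1^\dagger\chi_1$ implies $\|\kappa_0\chi_1-1\|\le1$. Hence
\begin{align}
\kappa_0|\phi^\dagger G\chi_1G\psi|&\le|\phi^\dagger G^2\psi|+\|G\phi\|\,\|G\psi\|\nonumber\\
&\le g^2\left(\|\phi\|\,\|\psi\|+|\phi^\dagger\psi|\right).
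\end{align}
The second step is a variant of Buzano's inequality. To verify it, rescale $\phi$ and $\psi$ to unit vectors with $\phi^\dagger G^2\psi\ge0$. Its left side is then at most $\|G(\phi+\psi)\|^2/2\le g^2(1+|\phi^\dagger\psi|)$. Inserting the norms and Eq.~\eqref{eq:overlap} proves Eq.~\eqref{eq:lossy}.

\subsection*{Arbitrary two-mode devices}
Let $K/2+iH$ have eigenvalues $\kappa_j/2+i\nu_j$, with $j=1,2$ and $\kappa_j\ge\kappa_0$. Put $\mu_{jm}=\kappa_j/2+i(\nu_j-\omega_m)$. Bounding a modulus by an imaginary part gives
\begin{equation}\label{eq:area}
|\mu_{jm}\mu_{jm'}|\ge|\mathrm{Im}(\mu_{jm}\mu_{jm'}^*)|=\tfrac12\kappa_j\Omega|m-m'| .
\end{equation}
Define $\rho_{jm}=\kappa_j/|\mu_{jm}|^2\le4/\kappa_0$ and $\tau_{jm}=(\kappa_j-\kappa_0)/|\mu_{jm}|^2\le1/\kappa_0$. The matrices $\chi_m^\dagger K\chi_m$ and $\chi_mK\chi_m^\dagger$ both equal $\chi_m+\chi_m^\dagger$, whose trace is $\sum_j\rho_{jm}$. Schur's inequality gives $\mathrm{tr}\,\chi_m^\dagger\chi_m\ge\sum_j|\mu_{jm}|^{-2}$. Since $WW^\dagger\le K-\kappa_0$,
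\begin{equation}
\|W^\dagger\chi_m\|^2,\ \|\chi_mW\|^2\le\sum_j\tau_{jm},\quad
\|\chi_m\|^2\le\sum_j\frac{\rho_{jm}}{\kappa_0}.
\end{equation}
Thus $\Phi_2/(\Lambda n_{\rm in})$ is at most the sum of the eight terms $\tau_{j0}\rho_{k1}\tau_{l2}/\kappa_0$. If $j=l$, Eq.~\eqref{eq:area} gives $\tau_{j0}\tau_{j2}\le1/\Omega^2$. Otherwise $k$ equals $j$ or $l$, and the two factors sharing that index have product at most $4/\Omega^2$. In either case the term is at most $4/(\kappa_0^2\Omega^2)$, which proves Eq.~\eqref{eq:twomode}.

\section*{Supplementary information}

\subsection*{Single-cavity reference}
Let $\kappa=\kappa_0+\kappa_{\rm ex}$ and $\mu_m=\kappa/2+i(\omega_{\rm c}-\omega_m)$. Equations~\eqref{eq:weak} and \eqref{eq:area} give
\begin{equation}\label{eq:single}
\frac{\Phi_2}{n_{\rm cav}}=\frac{\Lambda\kappa_{\rm ex}}{|\mu_1\mu_2|^2}\le\frac{4\Lambda\kappa_{\rm ex}}{\kappa^2\Omega^2}\le\frac{\Lambda}{\kappa_0\Omega^2}.
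\end{equation}
The first bound is reached at a suitable detuning when $\Omega\ge\kappa$, and the second at $\kappa_{\rm ex}=\kappa_0$. With $z=|\mu_1|^2\ge\kappa^2/4$,
\begin{equation}
|\mu_0\mu_1\mu_2|^2=z\left[(z-\Omega^2)^2+\kappa^2\Omega^2\right]\ge\frac{\kappa^2}{4}(z+\Omega^2)^2 .
\end{equation}
Hence $\Phi_2/n_{\rm in}=\Lambda\kappa_{\rm ex}^2/|\mu_0\mu_1\mu_2|^2\le4\Lambda/\Omega^4$. This value is approached for $\omega_1=\omega_{\rm c}$ and $\kappa_0\ll\kappa_{\rm ex}\ll\Omega$.

\subsection*{Two-cavity benchmark}
The pump and second sideband occupy the even supermode, of linewidth $\kappa$. The first sideband occupies the odd supermode, of linewidth $\kappa_{\rm o}$. With $\mu_{{\rm e}m}$ and $\mu_{{\rm o}m}$ defined as above for these two modes,
\begin{align}
\frac{\Phi_2}{n_{\rm cav}}&=\frac{\Lambda\kappa_{\rm ex}}{|\mu_{{\rm o}1}\mu_{{\rm e}2}|^2}\le\frac{16\Lambda\kappa_{\rm ex}}{\kappa_{\rm o}^2\kappa^2},\label{eq:S1}\\
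\frac{\Phi_2}{n_{\rm in}}&=\frac{\Lambda\kappa_{\rm ex}^2}{|\mu_{{\rm e}0}\mu_{{\rm o}1}\mu_{{\rm e}2}|^2}\le\frac{4\Lambda\kappa_{\rm ex}^2}{\kappa_{\rm o}^2\kappa^2\Omega^2}.\label{eq:S2}
\end{align}
The benchmark has $\kappa_{\rm o}=\kappa$. Dividing Eq.~\eqref{eq:S1} by the middle bound of Eq.~\eqref{eq:single} gives $(2\Omega/\kappa)^2$. Collecting through only one of the two waveguides halves this to $2(\Omega/\kappa)^2$. These are the two values of Ref.~\cite{Burgwal2023}.

The maxima of Eqs.~\eqref{eq:S1} and \eqref{eq:S2} lie at $\kappa_{\rm ex}=\kappa_0/3$ and $\kappa_{\rm ex}=\kappa_0$, respectively, which gives Eq.~\eqref{eq:bench}. Setting $\kappa_{\rm o}=\kappa_0$ instead gives the dark-mode row of Table~\ref{tab}.

\end{document}
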